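# Quantum Density of States in Higher Order GUPs with Noncommuting Coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of states of a generalized uncertainty principle (GUP) is usually read off from a classically invariant phase space volume. For Pedram's algebra with minimal length and maximal momentum, this gives the weight $(1-\beta P^2)^D$. In this Letter we count the quantum states themselves. We treat all dimensions $D\ge2$ and a class of noncommutative algebras that includes those of Kempf–Mangano–Mann, Nouicer and Pedram. For a large ball of radius $R$ centered at distance $L$ from the origin, we prove that the invariant volume gives the correct momentum distribution if and only if $R^2\gg\ell L$, where $\ell=\hbar\sqrt\beta$. We also find the law that replaces it throughout the wider range $R\gg\ell$, $R^3\gg\ell^2L$. The classical weight is multiplied by an explicit sum over Landau levels, and the distribution becomes one-dimensional when $R^2\ll\ell L$. For Pedram's algebra we obtain the resulting level density of a spherical box, the vacuum energy and the blackbody spectrum.

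## 1. Introduction

Several approaches to quantum gravity suggest that distances below the Planck length cannot be resolved. A common model of this effect is the generalized uncertainty principle (GUP), in which the Heisenberg algebra in $D$ dimensions is deformed to

$$[X_j,P_k]=i\hbar f(P^2)\delta_{jk},\qquad [P_j,P_k]=0,\qquad [X_j,X_k]=2i\hbar f'(P^2)(P_jX_k-P_kX_j).\tag{1}$$

Kempf, Mangano and Mann (KMM) took $f=1+\beta P^2$ [1], and Nouicer took $f=e^{\beta P^2}$ [2]. Pedram [3,4] proposed

$$f(P^2)=\frac1{1-\beta P^2},\tag{2}$$

which has a minimal length of order $\ell=\hbar\sqrt\beta$ together with the maximal momentum $1/\sqrt\beta$.

Statistical applications require a density of states. Chang, Minic, Okamura and Takeuchi [5] showed for the KMM algebra that classical evolution preserves $f^{-D}\mathrm d^DX\,\mathrm d^DP$, and Pedram [4] showed the same for Eq. (2). On this basis a volume $V$ is assigned the density

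$$\rho_{\rm cl}(p)=\frac{V}{(2\pi\hbar)^Df(p^2)^D},\tag{3}$$

which leads to a finite cosmological constant and a modified Planck law. Fityo [6] found the corresponding Jacobian for general brackets and tested it against the solvable KMM oscillator. The argument has since been extended to further algebras [7] and remains in use [8].

However, the passage from the Liouville theorem to Eq. (3) is an assumption. The algebra (1) is not translation invariant, and the commutator of its coordinates grows with the distance from the origin. Indeed, Segreto and Montani [9] found that KMM squeezed states can be maximally localized in all directions at once only at the origin. We know of no quantum derivation of Eq. (3) for the algebra (2) in $D\ge2$, and of no determination of its range of validity.

Here we supply both, and we find the law that holds beyond that range. For the algebra (2) and a ball of radius $R$ centered at distance $L$ from the origin, the result is

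$$\rho(p)\simeq\frac{V(1-\beta p^2)^D}{(2\pi\hbar)^D}\;Ds\sum_{n\ge0}\big[1-(2n+1)s\big]_+^{D/2-1},\qquad s=\frac{2\hbar\beta L|p_\perp|}{R^2(1-\beta p^2)^2}.\tag{4}$$

Here $p_\perp$ is the momentum transverse to the line from the origin to the center. We first define the states in a ball, and then prove the precise form (14) of this law for a whole class of functions $f$. After that we determine when Eq. (3) is valid and revisit the applications of Ref. [4].

Our method draws on earlier ideas. Noncommutative wells were defined through spectral projectors in Ref. [10], and GUPs were related to curvature and gauge fields in momentum space in Ref. [11]. The Landau level form of Weyl's law is due to Demailly and Colin de Verdière [12], and our rescaling argument is similar to Berman's [13]. Vanishing magnetic fields and commutator estimates for them were studied in Refs. [14–16]. In our problem the field vanishes on a line, its strength is a second large parameter, and the operator degenerates at the edge of momentum space. We therefore derive the required estimates directly.

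## 2. States localized in a ball

We set $\hbar=\beta=1$, so that lengths are measured in units of $\ell$. We take $D\ge2$ and

$$f(p^2)=1+p^2+\sum_{k\ge2}c_kp^{2k},\qquad c_k\ge0.\tag{5}$$

The series is assumed to converge on $\Omega=\{|p|<p_{max}\}$, where $0<p_{max}\le\infty$, with $f\to\infty$ as $|p|\to p_{max}$. All three proposals above have this form. Note that $f\ge1+p^2$, and that $f'\ge1$ is nondecreasing.

The algebra is represented by $P_j=p_j$ and $X_j=if\partial_j$ on $L^2(\Omega,\mathrm d^Dp/f)$. For a point $\xi$ with $|\xi|=L$, the mean squared distance from $\xi$ is

$$q[\psi]=\sum_j\|(X_j-\xi_j)\psi\|^2=\int_\Omega f\,|(i\nabla-A)\psi|^2\,\mathrm d^Dp,\qquad A=\frac{\xi}{f}.\tag{6}$$

Let $Q=(X-\xi)^2$ be the self-adjoint operator obtained by closing this form on $C_c^\infty(\Omega)$. This is the analog of the Dirichlet condition of Ref. [4].

The states in the ball of radius $R$ around $\xi$ are those in the range of the spectral projector $\Pi=\mathbf 1_{[0,R^2]}(Q)$. Its rank $N$ is finite, as Section 3.3 shows. By the min–max principle, $N$ is the largest dimension of a subspace in which every normalized state has $q[\psi]\le R^2$. With orthonormal eigenfunctions $Q\psi_k=\lambda_k\psi_k$ spanning the range of $\Pi$, the quantum density of states is

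$$\rho(p)=\frac1f\sum_{k=1}^N|\psi_k(p)|^2,\qquad \int_\Omega\rho\,\mathrm d^Dp=N.\tag{7}$$

We compare it with Eq. (3) for $V=\omega_DR^D$, where $\omega_D$ is the volume of the unit ball. We write $N_{\rm cl}=\int\rho_{\rm cl}$.

As a check, consider Eq. (2) in one dimension. With $z=p-p^3/3$ we have $Q=(i\partial_z-\xi)^2$ on $|z|<2/3$, and the eigenvalues are $(3\pi n/4)^2$, $n\ge1$. The ground state is the maximally localized state of Ref. [4], and $N=\lfloor4R/3\pi\rfloor=\lfloor N_{\rm cl}\rfloor$ for every $\xi$.

For $D\ge2$ the vector $\xi$ cannot be removed by a phase, because $A$ has the nonzero curl

$$B_{jk}=\partial_jA_k-\partial_kA_j=-\frac{2f'}{f^2}\,(p_j\xi_k-p_k\xi_j).\tag{8}$$

So moving the ball away from the origin switches on a magnetic field in momentum space. We put $\xi$ along the first axis and write $p=(p_1,p_\perp)$.

We will often use the localization identity

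$$q[\chi\psi]=\mathrm{Re}\,\langle\chi^2\psi|Q\psi\rangle+\big\|f\,|\nabla\chi|\,\psi\big\|^2.\tag{9}$$

It follows from $[X_j,\chi]=if\partial_j\chi$ for $\psi$ in the domain of $Q$ and real smooth $\chi$ with $\chi$ and $f\nabla\chi$ bounded. Below, $C$ and $c$ denote positive constants that never depend on $R$ or $\xi$.

## 3. Density of states

Let us define

$$\tau=\frac L{R^2},\qquad s(p)=2\tau f'(p^2)|p_\perp|,\qquad W=\frac{R^D}{(1+\tau)^{D-1}},\tag{10}$$

and

$$\sigma_D(s)=Ds\sum_{n\ge0}\big[1-(2n+1)s\big]_+^{D/2-1},\qquad\sigma_D(0)=1,\tag{11}$$

where only the positive brackets are summed. This is a midpoint Riemann sum for $\frac D2\int_0^1(1-x)^{D/2-1}\mathrm dx=1$. Hence $\sigma_D$ is bounded, and it vanishes for $s\ge1$. It is continuous on $[0,\infty)$, except at $s=1,\frac13,\frac15,\dots$ when $D=2$. We set

$$\rho_*(p)=\sigma_D(s(p))\,\rho_{\rm cl}(p),\qquad N_*=\int_\Omega\rho_*\,\mathrm d^Dp.\tag{12}$$

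Since $f'\ge1$, we have $\sigma_D(s(p))\le Ce^{-\tau|p_\perp|}$. Also, for $M\ge1/2$,

$$R^D\!\int_{f>M}\frac{e^{-\tau|p_\perp|}}{f^D}\,\mathrm d^Dp\le\frac{R^D}{\sqrt M}\int_{\mathbb R^D}\frac{e^{-\tau|p_\perp|}\,\mathrm d^Dp}{(1+p^2)^{D-1/2}}\le\frac{CW}{\sqrt M}.\tag{13}$$

The choice $M=1/2$ covers all of $\Omega$ and gives $N_*\le CW$. Conversely, $\sigma_D\ge1/2$ on a cylinder $|p_1|<c$, $|p_\perp|<c/(1+\tau)$, so $N_*\ge cW$.

We now prove our main result. *For every algebra of the form (5), and every sequence of balls with $R\to\infty$ and $L/R^3\to0$,*

$$\frac1{N_*}\int_\Omega|\rho(p)-\rho_*(p)|\,\mathrm d^Dp\longrightarrow0.\tag{14}$$

*In particular $N/N_*\to1$.* The parameter $\tau$ is allowed to diverge. We first find the pointwise limit of $\rho$, and then control the regions of strong field and high momentum.

### 3.1. Landau levels

Fix a compact set $K\subset\Omega$ and a point $p_0\in K$. Put $f_0=f(p_0^2)$, $p=p_0+f_0y/R$ and $\phi(y)=f(p^2)/f_0$. For any real phase $\theta$, the map

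$$\psi\mapsto u(y)=(f_0/R)^{D/2}f^{-1/2}e^{i\theta(y)}\psi(p)$$

is unitary onto $L^2(\Omega',\mathrm d^Dy)$, where $\Omega'$ is the image of $\Omega$. The rescaled field is $b(y)=(f_0/R)^2B(p)$. Since $\Omega'$ is convex, we can choose $\theta$ to give the radial gauge. Then $Q/R^2$ becomes

$$H=\sum_j\big[\phi^{1/2}(i\partial_j-a_j)\phi^{1/2}\big]^2,\qquad a_k(y)=\sum_j\int_0^1t\,y_jb_{jk}(ty)\,\mathrm dt.\tag{15}$$

By Eq. (8), $b(0)$ is a field in a single plane with strength $s(p_0)$. Each $y$ derivative costs a factor $1/R$. So on bounded sets of $y$, uniformly for $p_0\in K$,

$$\phi-1=O(1/R),\qquad b-b(0)=O(L/R^3),\tag{16}$$

and the same bounds hold for all derivatives.

Let $\Pi'=\mathbf 1_{[0,1]}(H)$, and let $\mathcal E$ be the unit ball of its range. Then $H\mathcal E\subset\mathcal E$, and the Cauchy–Schwarz inequality turns Eq. (7) into

$$\rho(p_0)=(R/f_0)^D\sup_{u\in\mathcal E}|u(0)|^2.\tag{17}$$

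Suppose that $s(p_0)$ and $L/R^3$ are bounded and $R$ is large. Then $H$ is uniformly elliptic on $|y|<2$, with coefficients bounded in every $C^k$ norm. Interior elliptic regularity and the Sobolev embedding give

$$\|u\|_{C^1(|y|<1)}\le C\sum_{k=0}^D\|H^ku\|_{L^2(|y|<2)}\le C',\qquad u\in\mathcal E.\tag{18}$$

Now let $R\to\infty$ and $L/R^3\to0$. Allow $p_0\in K$ to vary so that $s(p_0)$ tends to a finite continuity point $s_*$ of $\sigma_D$. We claim that

$$\rho(p_0)/\rho_{\rm cl}(p_0)\longrightarrow\sigma_D(s_*).\tag{19}$$

It suffices to treat subsequences along which $b(0)$ converges. By Eq. (16), the coefficients of $H$ then converge locally to those of the Landau Hamiltonian $H_*$ on $\mathbb R^D$, with a constant field of strength $s_*$ in one plane. This operator is essentially self-adjoint on $C_c^\infty$ [17].

Extend $H$ by the constant $2$ outside $\Omega'$, which does not change $\Pi'$. For $v\in C_c^\infty(\mathbb R^D)$ and large $R$,

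$$\big[(H+i)^{-1}-(H_*+i)^{-1}\big](H_*+i)v=(H+i)^{-1}(H_*-H)v\longrightarrow0.$$

Thus $H\to H_*$ in the strong resolvent sense. The condition on $s_*$ ensures that $1$ is not an eigenvalue of $H_*$. Therefore $\Pi'$ converges strongly to $\Pi_*=\mathbf 1_{[0,1]}(H_*)$ [18].

Let $\delta_\eta$ be a smooth probability density supported in $|y|<\eta<1$. Since $\|\Pi'\delta_\eta\|=\sup_{\mathcal E}|\langle\delta_\eta|u\rangle|$, Eq. (18) gives

$$\Big|\sup_{u\in\mathcal E}|u(0)|-\|\Pi'\delta_\eta\|\Big|\le C\eta.$$

The same bound holds for $H_*$. Taking first $R\to\infty$ and then $\eta\to0$ shows that the supremum in Eq. (17) tends to the diagonal kernel $\Pi_*(0,0)$.

For $s_*>0$, the levels of $H_*$ are $(2n+1)s_*+k^2$ with $k\in\mathbb R^{D-2}$. Each Landau level has $s_*/2\pi$ states per unit area. Using $2\pi\omega_{D-2}=D\omega_D$, we find

$$\Pi_*(0,0)=\frac{s_*}{2\pi}\,\frac{\omega_{D-2}}{(2\pi)^{D-2}}\sum_{n\ge0}\big[1-(2n+1)s_*\big]_+^{D/2-1}=\frac{\omega_D}{(2\pi)^D}\,\sigma_D(s_*).$$

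The last expression also holds for the free Laplacian, where $s_*=0$. This proves Eq. (19).

### 3.2. Strong field region

Next we show that, for each $m$ and all sufficiently large $R$,

$$\rho(p_0)\le C_{K,m}\,R^D\,(1+s(p_0))^{-m},\qquad p_0\in K,\quad L\le R^3.\tag{20}$$

For bounded $s=s(p_0)$ this follows from Eqs. (17) and (18), so let $s$ be large. Rotate the $y$ axes so that $b_{12}(0)=s$. By Eq. (16), $b_{12}\ge s/2$ and $1/2\le\phi\le2$ on $|y|<1$. The commutator of $i\partial_1-a_1$ and $i\partial_2-a_2$ is $-ib_{12}$. Hence, for $v\in C_c^\infty(|y|<1)$,

$$\langle v|Hv\rangle\ge\frac12\int\big|(i\nabla-a)\phi^{1/2}v\big|^2\ge\frac12\int b_{12}\,\phi\,|v|^2\ge\frac s8\|v\|^2.$$

Define $\mu(r)=\sup_{\mathcal E}\|u\|_{L^2(|y|<r)}\le1$. For $r<r'\le1$, take $v=\chi u$, where the cutoff $\chi$ equals $1$ on $|y|<r$ and is supported in $|y|<r'$. Since $Hu\in\mathcal E$, the rescaled identity (9) gives

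$$s\,\mu(r)^2\le C_{r,r'}\,\mu(r')^2.$$

Iterating over $k$ steps between the radii $1/2$ and $1$, we obtain $\mu(1/2)^2\le C_ks^{-k}$.

In the variable $\sqrt s\,y$, the operator $H/s$ has coefficients bounded in every $C^k$ norm on the ball of radius $2$. For $s\ge16$ this ball lies in $|y|<1/2$. The first inequality of Eq. (18), applied to $H/s$, therefore gives $|u(0)|^2\le Cs^{D/2}\mu(1/2)^2$. Since $k$ is arbitrary, Eq. (20) follows.

### 3.3. High momenta

For $M\ge1/2$, let $N_M(R^2)$ be the rank of the spectral projector on $[0,R^2]$ of the form $q$ closed on $C_c^\infty(\{f>M\})$. Thus $N_{1/2}(R^2)=N$. We prove that, for all $R>0$ and all $\xi$,

$$N_M(R^2)\le\frac{CW}{\sqrt M}.\tag{21}$$

We begin by decoupling the shells on which $f$ is nearly constant. With $t=p^2$, the Cauchy–Schwarz inequality for the series (5) gives $(tf')^2\le f\,t(tf')'$. For $D\ge2$ we have $\Delta f=2Df'+4tf''\ge4(tf')'$, and so $|\nabla f|^2\le f\Delta f$. For $\psi\in C_c^\infty$ it follows that

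$$\big\||\nabla f|\psi\big\|^2\le\int\Delta f\,|\psi|^2\,\mathrm d^Dp=-\int\nabla f\cdot\nabla|\psi|^2\,\mathrm d^Dp\le2\big\||\nabla f|\psi\big\|\,q[\psi]^{1/2}.$$

In the last step we used $|\nabla|\psi|^2|\le2|\psi||(i\nabla-A)\psi|$. Thus $\||\nabla f|\psi\|^2\le4q[\psi]$.

Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(x-j)^2=1$, and put $\chi_j=\chi(\log_2f-j)$ for $j\ge0$. Then $\sum_jf^2|\nabla\chi_j|^2\le C|\nabla f|^2$, and Eq. (9) gives

$$\sum_jq[\chi_j\psi]\le Cq[\psi],\qquad\sum_j\|\chi_j\psi\|^2=\|\psi\|^2.\tag{22}$$

Now consider one shell $G_j=\{2^{j-1}<f<2^{j+1},\ f>M\}$. For $v\in C_c^\infty(G_j)$ with $\int|v|^2\mathrm d^Dp=1$, set

$$h=\int|(i\nabla-A)v|^2\,\mathrm d^Dp,\qquad d=\int|p_\perp||v|^2\,\mathrm d^Dp.$$

The marginal density of $p_2$ is at most $\int|v||\partial_2v|\le\sqrt h$. Consequently $d\ge1/(4\sqrt h)$.

To bound $d$ from above, introduce

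$$\gamma=\frac{p_\perp}{\sqrt{d^2+p_\perp^2}},\qquad Z=\gamma\cdot\nabla+\frac12\,\mathrm{div}\,\gamma,\qquad\pi_1=i\partial_1-\frac Lf.$$

With respect to $\mathrm d^Dp$, the operator $Z$ is antisymmetric and $\pi_1$ is symmetric. Also $|\gamma|\le1$ and $0\le\mathrm{div}\,\gamma\le(D-1)/d$. On $G_j$,

$$[Z,\pi_1]=\frac{2Lf'}{f^2}\,\frac{p_\perp^2}{\sqrt{d^2+p_\perp^2}}\ge\frac{2L}{4^{j+1}}\,\frac{p_\perp^2}{d+|p_\perp|}.$$

Take the expectation value in $v$, with norms in $L^2(\mathrm d^Dp)$. Jensen's inequality for the convex function $x^2/(d+x)$ gives

$$\frac{Ld}{4^{j+1}}\le2\|\pi_1v\|\|Zv\|\le h+\frac{(D-1)\sqrt h}{d}\le(4D-3)h.$$

In the physical scalar product, the Rayleigh quotient of $q$ at $v$ is at least $4^{j-1}h$. Therefore

$$\frac{q[v]}{\|v\|^2}\ge c\,(4^jh+Ld).\tag{23}$$

The bracket is the Rayleigh quotient of the Dirichlet operator $J_j=4^j(i\nabla-A)^2+L|p_\perp|$ on $L^2(G_j,\mathrm d^Dp)$. By Eqs. (22), (23) and the min–max principle, $N_M(R^2)$ is at most the total number of eigenvalues of the $J_j$ below $CR^2$.

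The diamagnetic inequality bounds the kernel of $e^{-t(i\nabla-A)^2}$ by $(4\pi t)^{-D/2}$. Combining it with the Golden–Thompson inequality $\mathrm{Tr}\,e^{-S_1-S_2}\le\mathrm{Tr}(e^{-S_1}e^{-S_2})$ [17], we get

$$N_M(R^2)\le C\sum_j\mathrm{Tr}\,e^{-J_j/R^2}\le C\sum_j\frac{R^D}{2^{jD}}\int_{G_j}e^{-\tau|p_\perp|}\,\mathrm d^Dp.$$

Each point lies in at most two shells, and $f<2^{j+1}$ on $G_j$. So Eq. (13) yields Eq. (21). In particular $N\le CW$, and $Q$ has discrete spectrum.

### 3.4. Total number of states

We can now finish the proof of Eq. (14). Fix $M\ge1$ and a smooth cutoff $0\le\chi\le1$ that vanishes for $f\le3M/2$ and equals $1$ for $f\ge2M$. Put $S=\sum_k\|\chi\psi_k\|^2=\int\chi^2\rho$. Then

$$2R^2\big(S-N_M(2R^2)\big)\le\sum_{k=1}^Nq[\chi\psi_k]\le R^2S+C_MN.$$

The upper bound is Eq. (9). For the lower bound, Bessel's inequality shows that the vectors $\chi\psi_k$ have total weight at most $1$ on each Dirichlet eigenfunction of the region $\{f>M\}$. Their remaining weight lies above $2R^2$. With Eq. (21) we obtain

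$$\int_{f>2M}\rho\,\mathrm d^Dp\le S\le\Big(\frac C{\sqrt M}+\frac{C_M}{R^2}\Big)W.\tag{24}$$

By Eq. (13), the integral of $\rho_*$ over this region is also at most $CW/\sqrt M$.

It remains to treat the compact set $K=\{f\le2M\}$. Pass to a subsequence with $\tau\to\tau_*\in[0,\infty]$, and substitute $p_\perp=z/(1+\tau)$. This gives

$$\frac1W\int_K|\rho-\rho_*|\,\mathrm d^Dp=\int\mathbf 1_K(p)\,\frac{|\rho-\rho_*|}{R^D}\,\mathrm dp_1\,\mathrm d^{D-1}z.\tag{25}$$

Fix $(p_1,z)$ such that $p\in K$ infinitely often. Then $s=2f'|z|\tau/(1+\tau)$ has a finite limit. If $\tau_*=0$ this limit is zero, and otherwise it is strictly increasing in $|z|$. In either case it is a continuity point of $\sigma_D$ for almost every $(p_1,z)$. By Eq. (19), the integrand tends to zero almost everywhere.

On $K$ the variable $p_1$ is bounded and $|z|\le C_K+s$. So Eq. (20) bounds the integrand by $C_K(1+|z|)^{-D}$, which is integrable. Dominated convergence shows that the expression (25) tends to zero. Letting $M\to\infty$ and using $N_*\ge cW$ proves Eq. (14).

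The hypothesis $L/R^3\to0$ cannot be weakened to boundedness of $L/R^3$. Since $d\ge1/(4\sqrt h)$, Eqs. (22) and (23) imply $Q\ge cL^{2/3}$. So $N=0$ when $L=CR^3$ with $C$ large, whereas $N_*$ is then of order $R$.

## 4. Validity of the invariant phase space volume

### 4.1. A necessary and sufficient condition

We now show that, for any sequence of balls with $R\to\infty$ and with no restriction on $L$,

$$\frac1{N_{\rm cl}}\int_\Omega|\rho-\rho_{\rm cl}|\,\mathrm d^Dp\to0\quad\Longleftrightarrow\quad\tau=\frac{\ell L}{R^2}\to0.\tag{26}$$

If $\tau\to0$, then Eq. (14) applies and $\sigma_D(s(p))\to1$ boundedly at each $p$. This gives the left-hand side.

Otherwise, some subsequence has $\tau\to\tau_*\in(0,\infty]$. If $\tau_*=\infty$, then $N\le CW=o(N_{\rm cl})$. If $\tau_*$ is finite, Eq. (14) again applies. The function $|p|f'(p^2)$ is unbounded on $\Omega$, so eventually $s>1$ on a fixed nonempty open set. There $\rho_*=0$, while $\rho_{\rm cl}$ carries a fixed fraction of $N_{\rm cl}$. The left-hand side fails in both cases.

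So the densities of Refs. [4,5] are correct in the thermodynamic limit at a fixed center. They fail at leading order for balls whose radius is comparable to $\sqrt{\ell L}$ or smaller, even when $R\gg\ell$.

### 4.2. Distant balls

Let $g$ be bounded and continuous on $\Omega$, and substitute $z=\tau p_\perp$. Dominated convergence, with the majorant $C(1+p_1^2)^{-D}\mathbf 1_{|z|\le1/2}$, gives

$$\lim_{\tau\to\infty}\tau^{D-1}\int_\Omega\frac{g\,\sigma_D(s)}{f^D}\,\mathrm d^Dp=\kappa_D\int_{-p_{max}}^{p_{max}}\frac{g(t,0)\,\mathrm dt}{f(t^2)^Df'(t^2)^{D-1}}.\tag{27}$$

Integrating Eq. (11) term by term, we find the constant

$$\kappa_D=\int_{\mathbb R^{D-1}}\sigma_D(2|z|)\,\mathrm d^{D-1}z=\frac{D(D-1)\omega_{D-1}}{2^{D-1}}\,(1-2^{-D})\,\zeta(D)\,\frac{\Gamma(D)\Gamma(D/2)}{\Gamma(3D/2)}.\tag{28}$$

In particular $\kappa_2=\pi^2/8$ and $\kappa_3=\pi\zeta(3)/5$.

Thus, for $R^2\ll L\ll R^3$, the momenta concentrate on the line through $\xi$. For the algebra (2), the weight on this line is $(1-t^2)^{3D-2}$, and the number of states is

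$$N\simeq\frac{\omega_D\kappa_D}{(2\pi)^D}\,\frac{\sqrt\pi\,\Gamma(3D-1)}{\Gamma(3D-\frac12)}\,\frac{R^{3D-2}}{L^{D-1}}.\tag{29}$$

In three dimensions it grows as $R^7$ at fixed $L$, so it is no longer proportional to the volume.

### 4.3. Sign of the correction

For $D=2$ and $D=3$, the factor $\sigma_D$ can exceed $1$. Nevertheless, for the algebra (2) and every $\tau>0$,

$$\int_\Omega g(|p|)(1-p^2)^D\sigma_D(s)\,\mathrm d^Dp<\int_\Omega g(|p|)(1-p^2)^D\,\mathrm d^Dp.\tag{30}$$

Here $g$ is any continuous nondecreasing function on $[0,1]$ that is positive on $(0,1]$.

For $D\ge4$, the function $[1-x]_+^{D/2-1}$ is convex, so the midpoint rule gives $\sigma_D\le1$. The inequality (30) is strict because $\sigma_D(s(p))$ vanishes on an open set.

For $D=2,3$, fix a ray at an angle $\vartheta\in(0,\pi)$ to $\xi$, and put $r=|p|$. On this ray $s=\alpha v$, where $\alpha=2\tau\sin\vartheta$ and $v=r/(1-r^2)^2$. Define $w$ by $g(1-r^2)^Dr^{D-1}\mathrm dr=w(v)\,\mathrm dv$. Then

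$$v^3w(v)=\frac{g(r)\,r^{D+2}(1-r^2)^{D-3}}{1+3r^2}$$

is strictly increasing. For $t>0$, the function $x\mapsto\int_0^{t/x}vw\,\mathrm dv$ has derivative $-t^{-1}[v^3w]_{v=t/x}$, so it is strictly convex on $x>0$. Now $[1-y]_+^{D/2-1}$ is an average of the step functions $\mathbf 1_{y<t}$ over $0<t\le1$. Hence

$$G(x)=D\int_0^\infty v\,[1-xv]_+^{D/2-1}w(v)\,\mathrm dv$$

is strictly convex too. The midpoint rule gives

$$\int_0^\infty\sigma_D(\alpha v)\,w\,\mathrm dv=\alpha\sum_{n\ge0}G\big((2n+1)\alpha\big)<\frac12\int_0^\infty G\,\mathrm dx=\int_0^\infty w\,\mathrm dv.$$

Integration over directions proves Eq. (30).

Taking $g=1$ strengthens the criterion (26) for the algebra (2). As $R\to\infty$, even the total count satisfies $N/N_{\rm cl}\to1$ if and only if $\tau\to0$.

## 5. Applications

In this section we use the algebra (2), and all asymptotic statements refer to $R\to\infty$ with $L/R^3\to0$.

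### 5.1. Particle in a spherical box

Let $\varepsilon(p)$ be a real, bounded and continuous dispersion relation. Because $|p|<1$, this includes the usual relativistic and nonrelativistic ones. Following Ref. [10], we describe the wall by the potential $V_0(1-\Pi)$. As $V_0\to\infty$, the levels that stay finite tend to the $N$ eigenvalues $E_k$ of $\Pi\varepsilon(P)\Pi$ on the range of $\Pi$. We prove that, for every continuous function $F$,

$$\sum_{k=1}^NF(E_k)=\int_\Omega F(\varepsilon(p))\,\rho_*(p)\,\mathrm d^Dp+o(N).\tag{31}$$

The main step is the Hilbert–Schmidt estimate

$$\|(1-\Pi)\varepsilon\Pi\|_{HS}^2=o(N).\tag{32}$$

By Eq. (24), we can choose $g\in C_c^\infty(\Omega)$ so that $\|(\varepsilon-g)\Pi\|_{HS}^2=\int|\varepsilon-g|^2\rho$ is eventually an arbitrarily small fraction of $N$. So it suffices to prove Eq. (32) for such $g$.

The commutator $[Q,g]$ is of first order in the $X_j-\xi_j$ with bounded coefficients. Hence $\|(Q-\lambda_k)g\psi_k\|\le C_gR$ for $R\ge1$. If $\lambda_k\le(1-\eta)R^2$, the spectral theorem gives

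$$\|(1-\Pi)g\psi_k\|\le\frac{C_g}{\eta R}.$$

For fixed $\eta$, these states contribute $o(N)$.

To count the other states, note that $N_*/W$ depends only on $\tau$. It is positive and continuous on $[0,\infty]$, by dominated convergence and Eq. (27). So replacing $R$ by $R\sqrt{1-\eta}$ changes $N_*$ by a fraction that tends to zero with $\eta$, uniformly in $\tau$. Applying Eq. (14) at both radii, we see that the fraction of states with $\lambda_k>(1-\eta)R^2$ is asymptotically as small as we wish. Each of them contributes at most $\sup|g|^2$, which proves Eq. (32).

For $n\ge1$ we have

$$\varepsilon^n\Pi-(\Pi\varepsilon\Pi)^n=\sum_{j=0}^{n-1}\varepsilon^j(1-\Pi)\varepsilon\Pi\,(\Pi\varepsilon\Pi)^{n-1-j}.$$

The right-hand side has Hilbert–Schmidt norm $o(\sqrt N)$. Taking the trace against $\Pi$ gives $\sum_kE_k^n=\int\varepsilon^n\rho+o(N)$. Now Eq. (14) and the Weierstrass approximation theorem yield Eq. (31).

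### 5.2. The cosmological constant

Take $\varepsilon=|p|$ and assign the zero-point energy $E_k/2$ to each mode of a three-dimensional box. In the normalization of Refs. [4,5], Eq. (31) gives

$$\Lambda=\frac{(2\pi)^3}{V}\sum_k\frac{E_k}2\simeq\frac12\int_{|p|<1}|p|\,(1-p^2)^3\,\sigma_3(s(p))\,\mathrm d^3p.\tag{33}$$

We use Eq. (27) with $\int_0^1t(1-t^2)^7\mathrm dt=1/16$ and restore $\beta$. The two limits are

$$\Lambda\simeq\frac{\pi}{20\beta^2}\quad(\tau\to0),\qquad\qquad\Lambda\simeq\frac{\pi}{20\beta^2}\,\frac{\zeta(3)}4\Big(\frac{R^2}{\ell L}\Big)^2\quad(\tau\to\infty).\tag{34}$$

The first is the value found in Ref. [4], now derived as a sum over quantum levels. By Eq. (30), the limiting value is strictly smaller for every fixed $\tau>0$.

The suppression describes which modes fit into the given box. A larger box with the same center and $\tau\ll1$ recovers the full value, so Eq. (34) does not explain the smallness of the observed cosmological constant.

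### 5.3. The blackbody radiation spectrum

As in Refs. [4,5], we count the two polarizations as two copies of the scalar modes. We apply Eq. (31) with $\varepsilon=|p|$ and $F(E)=2E/(e^{E/k_BT}-1)$ at fixed temperature.

Let $x=\nu/\nu_\beta<1$, where $\nu_\beta$ is the frequency at the maximal momentum, and let $u_0$ be Planck's spectral function. The spectral energy density is

$$u(\nu,T)=u_0(\nu,T)\,(1-x^2)^3\,\bar\sigma\!\left(\frac{2\tau x}{(1-x^2)^2}\right),\qquad\bar\sigma(a)=\int_0^{\pi/2}\sigma_3(a\sin\vartheta)\sin\vartheta\,\mathrm d\vartheta.\tag{35}$$

Since $\bar\sigma(0)=1$, the spectrum of Ref. [4] is the case $\tau=0$. For large $a$, the substitution $s=a\sin\vartheta$ gives $a^2\bar\sigma(a)\to\int_0^1s\,\sigma_3(s)\,\mathrm ds=2\zeta(3)/5$. Therefore

$$u(\nu,T)\simeq\frac{\zeta(3)}{10\,\tau^2}\,\frac{(1-x^2)^7}{x^2}\,u_0(\nu,T)\qquad\text{for }\tau x\gg(1-x^2)^2.\tag{36}$$

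For every $\tau>0$, the spectrum (35) vanishes at the maximal frequency with the seventh power of $1-x$, whereas the invariant volume predicts the third power.

## 6. Conclusions

We counted the quantum states in a ball for the noncommutative GUPs (1) and (5), in every dimension $D\ge2$. Their momentum distribution is the invariant phase space density multiplied by the Landau level factor $\sigma_D$. This law holds for $R\gg\ell$ and $R^3\gg\ell^2L$, and it reduces to the usual prescription exactly when $R^2\gg\ell L$. For Pedram's algebra the usual prescription strictly overcounts the states otherwise, and we obtained the corrected level density, vacuum energy and blackbody spectrum.

The crossover radius $\sqrt{\ell L}$ can be far above the minimal length. For the Planck length and $L=10^{26}$ m it is about $0.04$ mm, although at that radius the modes appreciably affected have Planckian momenta. Our results are leading order asymptotics for balls. The rate of convergence in Eq. (14) and the dependence on the shape of the region remain open.
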